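\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The Euler equations through a critical sieve]{The two dimensional Euler equations\\ through a critical sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

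\begin{document}
\begin{abstract}
We consider an ideal planar fluid outside a periodic row of small obstacles placed along a segment. For regular obstacles, the row is known to disappear in the limit when the gaps are wide, and to become a wall when they are narrow. We solve the remaining critical case, and we allow obstacles of arbitrary shape. One coefficient $\kappa\in[0,\infty]$ governs the limit. For $0<\kappa<\infty$, the vorticity is transported across the segment, which carries a vortex sheet and a finite part of the kinetic energy. We prove that this limit system has a unique global solution for generic bounded vorticity. The same proof gives generic uniqueness for the Euler equations in bounded or exterior domains with finitely many obstacles, without any regularity of the boundary or sign condition on the vorticity.
\end{abstract}
\maketitle

\section{Introduction}

In a planar domain $\Omega$, the velocity $u$ and the pressure $p$ of an ideal incompressible fluid satisfy
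\begin{equation}\label{euler}
\pa_t u+u\cdot\na u+\na p=0,\qquad \dv u=0,\qquad u\cdot\nu|_{\pa\Omega}=0,
\end{equation}
and the vorticity $\omega=\pa_1u_2-\pa_2u_1$ is carried by the flow. For smooth boundaries, global well-posedness goes back to Wolibner \cite{Wol}, to Yudovich \cite{Yud} for bounded vorticity, and to Kikuchi \cite{Kik} in exterior domains. G\'erard-Varet and Lacave \cite{GL1,GL2} constructed weak solutions outside finitely many obstacles of arbitrary shape. They also showed that \eqref{euler} is stable under Hausdorff convergence of the obstacles, as long as their number is fixed.

\medskip
Stability can fail when the number of obstacles tends to infinity. The basic example is a sieve: a row of obstacles of size $\eps$, separated by gaps of width $d$, along the segment
$$\Gamma:=[0,1]\times\{0\}.$$
Following \cite{BLM}, Lacave and Masmoudi \cite{LM} considered regular obstacles with a contact of order $1+\gamma$ ($\gamma=1$ for disks). They proved that the limit flow ignores the sieve if $d\gg\eps^{2+1/\gamma}$, and is the flow around the plate $\Gamma$ (see \cite{L09}) if $d\ll\eps^{2+1/\gamma}$. For obstacles with corners, Lacave and Wang \cite{LW} proved that the sieve is ignored if $\eps\ln d\to0$. These theorems leave out the regime $d\sim\eps^{2+1/\gamma}$ and, for corners, all exponentially small gaps. Critical regimes have been studied for obstacles filling a two dimensional region \cite{HLW,DG}. To our knowledge, the critical sieve has remained open.

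For linear potential problems the picture is classical. We refer to Tuck \cite{Tuck} for the blockage coefficient of a grating, and to \cite{Dam,Mur,DV,DFZ} for the Neumann sieve. For the Euler equations one must also follow the vorticity through the gaps, where the velocity blows up. It turns out that the limit velocity is discontinuous along $\Gamma$, so that Yudovich's theory does not apply to the limit.

\medskip
{\it We determine here the limit of the Euler flows in every regime and for every shape of obstacle, and we show that the limit system is globally well posed for generic bounded vorticity.}

\bigskip
We now give precise statements. An \emph{obstacle} is a connected compact subset of $\R^2$, with more than one point and with connected complement. Our domains are of the form
\begin{equation}\label{domain}
\Omega=\widetilde\Omega\setminus(\cC^1\cup\dots\cup\cC^k),\qquad k\ge0,
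\end{equation}
where $\widetilde\Omega$ is either $\R^2$ or a bounded simply connected domain, and the $\cC^i\subset\widetilde\Omega$ are disjoint obstacles. Let $\cH(\Omega)$ be the closure in $H^1_\loc(\R^2)$ of the smooth functions which are locally constant near $\Omega^c$. For $\omega\in L^1\cap L^\infty(\R^2)$, we write
$$K_0[\omega]:=\frac{x^\perp}{2\pi|x|^2}*\omega=\na^\perp\psi^0,\qquad \na^\perp=(-\pa_2,\pa_1).$$
The Biot--Savart law of $\Omega$, with zero circulation around each obstacle, is
\begin{equation}\label{KOmega}
K_\Omega[\omega]:=\na^\perp\psi,\quad\text{where $\psi$ minimizes }\int_\Omega|\na(\psi-\psi^0)|^2\text{ over }\cH(\Omega).
\end{equation}
For $0<\kappa<\infty$, we define the \emph{sieve law}
\begin{equation}\label{Kkappa}
K_\kappa[\omega]:=\na^\perp\psi,\quad\text{where $\psi$ minimizes }\ \mathcal E_\kappa(\psi):=\int_{\R^2}|\na(\psi-\psi^0)|^2+\kappa\int_\Gamma|\pa_1\psi|^2
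\end{equation}
over the functions of $H^1_\loc(\R^2)$ with trace in $H^1(\Gamma)$. Finally, $K_\infty:=K_{\R^2\setminus\Gamma}$.

Let $K$ be one of these laws. The fluid region is $O:=\Omega$ in the case \eqref{KOmega}, which includes $K_0$ and $K_\infty$, and $O:=\R^2$ in the case \eqref{Kkappa}. Functions on $O$ are extended by zero. An \emph{initial vorticity} is a function $\omega^0\in L^\infty(O)$ with bounded support. A \emph{weak solution} on $[0,T]$ is a function $\omega\in L^\infty(0,T;L^1\cap L^\infty(O))$ such that, with $u=K[\omega]$,
\begin{equation}\label{weak}
\int_0^T\!\!\int_O\omega\,(\pa_t\varphi+u\cdot\na\varphi)=-\int_O\omega^0\varphi(0,\cdot)\qquad\text{for all }\varphi\in\mathcal D([0,T)\times O).
\end{equation}
It is global if this holds for all $T$.

\medskip
To build the sieve, take $r_n\to0$, $\ell_n\to0$, and any obstacles $\cC_n\subset B(0,r_n)$ whose translates $\cC_n+j\ell_ne_1$, $j\in\Z$, are disjoint. We set
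\begin{equation}\label{sieve}
\Omega_n:=\R^2\setminus\bigcup_{0\le j\ell_n\le1}(\cC_n+j\ell_ne_1),\qquad
\kappa_n:=\inf_z\ \frac1{\ell_n}\int_{(0,\ell_n)\times\R}|\na z|^2 .
\end{equation}
The infimum is over Lipschitz functions $z$, $\ell_n$-periodic in $x_1$, such that $x_1+z$ is constant near each translate of $\cC_n$. Along a subsequence, $\kappa_n$ always converges in $[0,\infty]$.

\begin{theorem}\label{main}
Assume that $\kappa_n\to\kappa\in[0,\infty]$. Let $\omega^0\in L^\infty_c(\R^2)$, and let $\omega_n$ be any global weak solution in $\Omega_n$ with initial vorticity $\omega^0\one_{\Omega_n}$ and velocity $u_n$. Then every subsequence has a further subsequence such that, for all $T$,
$$\omega_n\to\omega\ \text{ in }C([0,T];L^q(\R^2)),\ 1\le q<\infty,\qquad u_n\to u\ \text{ in }C([0,T];L^q_\loc(\R^2)),\ 1\le q<2,$$
where $\omega$ is a global weak solution for the law $K_\kappa$ with initial vorticity $\omega^0$, and $u=K_\kappa[\omega]$. Moreover, for all $t\ge0$ and $R\ge4$,
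\begin{equation}\label{defect}
\int_{B(0,R)}|u_n-u|^2(t,\cdot)\longrightarrow\kappa\int_\Gamma u_2^2(t,\cdot),
\end{equation}
where the right-hand side is read as $0$ if $\kappa=\infty$.
\end{theorem}

\begin{remark}
For $0<\kappa<\infty$, \eqref{Kkappa} gives $\curl(u+\kappa u_2e_2\delta_\Gamma)=\omega$. Hence \eqref{weak} means that $\pa_t(u+\kappa u_2e_2\delta_\Gamma)+\omega u^\perp$ is a gradient. This is the weak form of the Euler equations outside $\Gamma$, coupled by the transmission conditions
$$[u_2]=0,\qquad [u_1]=\kappa\,\pa_1u_2,\qquad \big[p+\tfrac12|u|^2\big]=-\kappa\,\pa_tu_2\qquad\text{on }\Gamma,$$
where brackets denote the upper value minus the lower one. Thus the critical sieve acts by inertia.
\end{remark}

\begin{remark}\label{values}
We compute $\kappa$ in Proposition \ref{coefficient}. For obstacles of width $\eps$ whose rescaled sides behave like $|x_1|=\frac12-\rho|x_2|^{1+\gamma}$, we find
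$$\kappa=\frac{2\pi\,(2\rho)^{-\frac1{1+\gamma}}}{(1+\gamma)\sin\frac{\pi}{1+\gamma}}\ \lim\Big(\frac{\eps^{2+1/\gamma}}d\Big)^{\frac\gamma{1+\gamma}}\quad(\gamma>0),\qquad
\kappa=\frac{\lim\eps|\ln d|}{\arctan\rho}\quad(\text{corners}).$$
For disks of diameter $\eps$, $\kappa=\pi\lim\sqrt{\eps^3/(2d)}$. The fields $K_\kappa[\omega^0]$, $\kappa\in[0,\infty]$, are pairwise distinct unless $K_0[\omega^0]$ is tangent to $\Gamma$ (see Subsection \ref{common}). So $\kappa_n\to0$ is necessary and sufficient for the sieve to disappear, and $\kappa_n\to\infty$ is necessary and sufficient for it to become a wall.
\end{remark}

Our second theorem concerns uniqueness. Even for \eqref{euler}, this is a well-known difficulty in singular domains. Uniqueness for all bounded vorticities has been proved for acute corners \cite{BDT,LMW,DT}, and for a class of domains containing those of class $C^{1,\alpha}$, $\alpha>1/2$ \cite{AN2}. The results of \cite{L15,LZ,HZ1,HZ2,AN1} allow worse boundaries. They still restrict the geometry, they require the vorticity to be constant near the boundary or to vanish on one side of a corner, and several of them need a sign condition.

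\begin{theorem}\label{generic}
Let $K=K_\kappa$ with $\kappa\in[0,\infty]$, or $K=K_\Omega$ with $\Omega$ any domain of the form \eqref{domain}.
\begin{enumerate}
\item Every initial vorticity generates a global weak solution. Every weak solution is transported by a measure preserving flow.
\item For every initial vorticity $\omega^0$ and all $T,\epsilon>0$, there is a measurable $\chi:O\to[0,1]$ with $|\{\chi\ne1\}|\le\epsilon$ such that $\chi\omega^0$ generates exactly one weak solution on $[0,T]$.
\item Let $M_0,R_0>0$. In the complete metric space
$$\mathcal X:=\big\{\omega^0:\ |\omega^0|\le M_0\one_{O\cap B(0,R_0)}\big\}\subset L^1(O),$$
the data with exactly one global weak solution contain a dense $G_\delta$ set.
\end{enumerate}
\end{theorem}

In particular, for generic $\omega^0$, the whole sequence converges in Theorem \ref{main}, for all times.

\begin{remark}
We do not prove uniqueness for every initial vorticity. Proposition \ref{criterion} gives an explicit sufficient condition: for the sieve, the vorticity should avoid the tips and cross $\Gamma$ transversally.
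\end{remark}

We end with some comments on the proofs. From \cite{GL2} we take two ideas. The first is to read impermeability as a condition on the stream function, which lies in $H^1_0$ up to one constant per obstacle. Only an $L^2$ bound on the velocity is then needed near the boundary, and one passes to the limit in the function spaces. We let the number of constants tend to infinity, and they become the trace penalized in \eqref{Kkappa}. This step is a stream function counterpart of the Neumann sieve. The second idea is to estimate the flow near one rough obstacle through the explicit Green function of that obstacle alone.

For the dynamics, we show that almost every particle avoids the singular points. Arguments of this kind go back to Aizenman \cite{Aiz}. The uniqueness criterion uses Loeper's method \cite{Loe}. The passage from a dense set of good data to a generic one follows Lions \cite{Lions}, see also \cite{Gal}. In those works smooth data provide the dense set. Here smoothness does not help, because vorticity may reach the singular points. We construct good data by a fixed point argument: we erase the vorticity of those particles which come close to the singular points \emph{in the flow generated by the remaining vorticity}.

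\medskip
Section \ref{sec2} deals with the Biot--Savart laws and their convergence. Section \ref{sec3} contains the estimates on velocities and trajectories. Both theorems are proved in Section \ref{sec4}.

\section{Geometry and approximation of the Biot--Savart law}\label{sec2}

We write $\|\omega\|:=\max(\|\omega\|_{L^1},\|\omega\|_{L^\infty})$, and $\mu(r):=r(1-\ln r)$ for $r\in[0,1]$. Recall that $K_0[\omega]$ is bounded by $C\|\omega\|$ and has modulus of continuity $C\|\omega\|\mu$.

\subsection{Common properties}\label{common}

Let $D$ be an open disk centered at $0$ such that $\frac12D$ contains $\pa\Omega$ (resp.\ $\Gamma$). For $K_\kappa$ and for $\Omega_n$, $n$ large, we take $D=B(0,4)$.

The minimizers in \eqref{KOmega} and \eqref{Kkappa} exist and are unique up to constants, by convexity. Elements of $\cH(\Omega)$ have zero gradient a.e.\ on $\Omega^c$. So for exterior domains we may integrate over $\R^2$ in \eqref{KOmega} without changing the minimizer. The space $\cH(\Omega)$ is the sum of a finite dimensional space of cutoff functions and of the closure of the smooth functions vanishing near $\Omega^c$. Thus, near each component of $\Omega^c$, any $\psi\in\cH(\Omega)$ is a constant plus an element of $H^1_0(\Omega)$, as in \cite[Sect.~4.1]{GL2}.

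The minimizer of \eqref{KOmega} satisfies $\int\na\psi\cdot\na\theta=-\int\omega\theta$ for compactly supported $\theta\in\cH(\Omega)$. This says that $\Delta\psi=\omega$ in $\Omega$ and, if $\omega=0$ outside $\Omega$, that the weak circulations of \cite{GL2} vanish. For \eqref{Kkappa}, the Euler--Lagrange equation gives
\begin{equation}\label{EL}
\Delta(\psi-\psi^0)=-\kappa\,\pa_1(g\,\delta_\Gamma)\quad\text{in }\mathcal D'(\R^2),\qquad g:=\pa_1\psi|_\Gamma=u_2|_\Gamma.
\end{equation}
If $K_\kappa[\omega]=K_{\kappa'}[\omega]$ with $0\le\kappa<\kappa'\le\infty$, then $g=0$, by \eqref{EL} or by the definition of $K_\infty$. So this field equals $K_0[\omega]$ and is tangent to $\Gamma$, as claimed in Remark \ref{values}.

\begin{lemma}\label{basic}
For each of the laws $K$, and with $C$ depending only on $D$,
\begin{equation}\label{bounds}
\|K[\omega]\|_{L^2(D)}+\|K[\omega]\|_{L^\infty(D^c)}\le C\|K_0[\omega]\|_{L^\infty},\qquad
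\|K[\omega]\|_{L^2(\R^2)}\le2\|K_0[\omega]\|_{L^2(\R^2)}.
\end{equation}
\end{lemma}

\begin{proof}
Comparing the minimizer with the function $0$ gives the second bound, and also the first one if $\Omega$ is bounded. Otherwise, normalize $\psi^0(0)=0$ and compare with $(1-\chi)\psi^0$, where $\chi\in\mathcal D(D)$ equals $1$ on $\frac12D$. We get $\|\na(\psi-\psi^0)\|_{L^2(\R^2)}\le C\|K_0[\omega]\|_{L^\infty}$. This gradient is harmonic outside $\frac12D$, and the mean value formula bounds it outside $D$.
\end{proof}

\subsection{Convergence of the laws}

\begin{proposition}\label{static}
Assume that $\kappa_n\to\kappa\in[0,\infty]$. Let $\omega\in L^1\cap L^\infty(\R^2)$, $u_n=K_{\Omega_n}[\omega]$ and $u=K_\kappa[\omega]$. Then $u_n\to u$ in $L^q_\loc(\R^2)$ for $q<2$, and \eqref{defect} holds.
\end{proposition}

\begin{proof}
We define $\mathcal E_0$ by dropping the last term in \eqref{Kkappa}. We set $\mathcal E_\infty(\psi)=\mathcal E_0(\psi)$ if $\psi$ is constant on $\Gamma$, and $+\infty$ otherwise. An $H^1$ function with zero trace on $\Gamma$ is a limit of functions vanishing near $\Gamma$: truncate it, cut it off near the tips, which have zero capacity, and use Hardy's inequality in $x_2$. Hence the stream function of $u$ minimizes $\mathcal E_\kappa$ in all cases. That of $u_n$ minimizes $\mathcal E_0$ over $\cH(\Omega_n)$.

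Let $S_n:=\{|x_2|\le2r_n\}$. Suppose that $z$ is admissible in \eqref{sieve}, but possibly defined only on $S_n$. Subtract a constant so that $z=-x_1$ near $\cC_n$. Then $|z|<r_n$ near all obstacles. Truncate $z$ at $\pm r_n$, and multiply it by a cutoff in $x_2/r_n$. We obtain an admissible $\tilde z$, supported in $S_n$, such that $|\tilde z|\le r_n$ and
\begin{equation}\label{trunc}
\Big(\frac1{\ell_n}\int_{(0,\ell_n)\times\R}|\na\tilde z|^2\Big)^{1/2}\le\Big(\frac1{\ell_n}\int_{S_n\cap\{0<x_1<\ell_n\}}|\na z|^2\Big)^{1/2}+Cr_n^{1/2}.
\end{equation}

\smallskip
\emph{Upper bound.} Consider the functions $\psi$ of finite energy which coincide near $\Gamma$ with some $f(x_1)$, where $f'\in\mathcal D(0,1)$. They are dense in energy. Indeed, one subtracts the trace, extended independently of $x_2$, and applies the approximation property above. If $\kappa=0$, one first smooths $\psi$ near $\Gamma$.

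Take such a $\psi$. If $\kappa=\infty$, then $f$ is constant and $\psi\in\cH(\Omega_n)$ for large $n$. If $\kappa<\infty$, use \eqref{trunc} to choose admissible $z_n$, supported in $S_n$, with $|z_n|\le r_n$ and with energy $\kappa_n+o(1)$ in \eqref{sieve}. Set
$$\psi_n:=\psi+f(x_1+z_n)-f(x_1).$$
For large $n$ it equals $f(x_1+z_n)$ near the obstacles, so $\psi_n\in\cH(\Omega_n)$. By periodicity,
$$\mathcal E_0(\psi_n)=\mathcal E_0(\psi)+\int f'(x_1+z_n)^2|\na z_n|^2+o(1)\longrightarrow\mathcal E_\kappa(\psi).$$
Therefore $\limsup_n\min_{\cH(\Omega_n)}\mathcal E_0\le\min\mathcal E_\kappa$.

\smallskip
\emph{Lower bound.} Let now $\psi_n$ be the minimizers. Up to constants and to a subsequence, $\psi_n\rightharpoonup\psi$ in $H^1_\loc$, the traces on $\Gamma$ converge a.e.\ to $f:=\psi(\cdot,0)$, and $\one_{S_n\cap D}|\na\psi_n|^2dx$ converges weakly to a measure $m$ on the horizontal axis. We claim that
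\begin{equation}\label{slope}
\kappa\,|f(b)-f(a)|^2\le(b-a)\,m([a,b])\qquad\text{for a.e. }0<a<b<1.
\end{equation}
To prove this, we may assume by density that $\psi_n$ is smooth and constant near each obstacle. By Fatou's lemma, for a.e.\ $(a,b)$ there is a subsequence along which $\pa_2\psi_n(a,\cdot)$ and $\pa_2\psi_n(b,\cdot)$ are bounded in $L^2(-1,1)$. Then $\psi_n-f(a)$ tends to zero uniformly on $S_n\cap\{x_1=a\}$, and similarly at $b$. By symmetry, assume that $f(b)-f(a)=h+2\sigma$ with $h,\sigma>0$. On $S_n\cap\{a\le x_1\le b\}$, set
$$\theta_n:=\min\big(1,(\psi_n-f(a)-\sigma)_+/h\big).$$
For large $n$, it equals $0$ near $x_1=a$ and $1$ near $x_1=b$. We extend it to $S_n$ by these values. It is locally constant near every translate of $\cC_n$, hence constant near it by connectedness. The function
$$W_n(x):=\ell_n\sum_{j\in\Z}\big(\theta_n(x+j\ell_ne_1)-\one_{j\ge0}\big)$$
has the same property, and $W_n-x_1$ is $\ell_n$-periodic. At each point, at most $1+(b-a)/\ell_n$ terms have a nonzero gradient. So
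$$\frac1{\ell_n}\int_{S_n\cap\{0<x_1<\ell_n\}}|\na W_n|^2\le\frac{b-a+\ell_n}{h^2}\int_{S_n\cap\{a<x_1<b\}}|\na\psi_n|^2 .$$
Applying \eqref{trunc} to $z=W_n-x_1$ gives $\kappa h^2\le(b-a)m([a,b])$. We let $\sigma\to0$ and obtain \eqref{slope}.

Take $b=a+s$ in \eqref{slope}, divide by $s^2$, integrate in $a$ and let $s\to0$. If $\kappa>0$, we find $f\in H^1(0,1)$ and $\kappa\int_0^1|f'|^2\le m(\Gamma)$. In particular $f$ is constant if $\kappa=\infty$. Since $\na\psi^0$ is bounded and $|S_n\cap D|\to0$,
\begin{equation}\label{liminf}
\liminf\int_{S_n\cap D}|\na(\psi_n-\psi^0)|^2\ge m(\Gamma),\qquad
\liminf\int_{(S_n\cap D)^c}|\na(\psi_n-\psi^0)|^2\ge\mathcal E_0(\psi).
\end{equation}
Thus $\liminf\mathcal E_0(\psi_n)\ge\mathcal E_\kappa(\psi)$.

\smallskip
The two bounds show that $\psi$ minimizes $\mathcal E_\kappa$. Hence the whole sequence $u_n-u$ tends to $0$ weakly in $L^2(\R^2)$, and $\mathcal E_0(\psi_n)\to\mathcal E_\kappa(\psi)$. It follows that $\|u_n-u\|_{L^2}^2\to\mathcal E_\kappa(\psi)-\mathcal E_0(\psi)$. The second integral in \eqref{liminf} must tend to $\mathcal E_0(\psi)$, so the $L^2$ norm of $u_n-u$ outside $S_n\cap D$ tends to zero. This gives \eqref{defect} and, by H\"older's inequality on $S_n\cap D$, the convergence in $L^q_\loc$.
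\end{proof}

\subsection{Computation of the coefficient}

Let $\cC\subset\{|x_1|\le\frac12\}$ be an obstacle which coincides, near the lines $x_1=\pm\frac12$, with
$$\{|x_2|\le y_0,\ |x_1|\le\tfrac12-h(x_2)\},\qquad\text{where }\min h=0<h(\pm y_0).$$
We take $\cC_n=\eps_n\cC$ and $\ell_n=\eps_n+d_n$, with $\eps_n,d_n\to0$.

\begin{proposition}\label{coefficient}
Whenever the limits on the right exist in $[0,\infty]$,
$$\lim\kappa_n=\lim\eps_n\int_{-y_0}^{y_0}\frac{dy}{d_n/\eps_n+2h(y)}\quad\text{if }h\in C^1,\qquad
\lim\kappa_n=\frac{\lim\eps_n|\ln d_n|}{\arctan\rho}\quad\text{if }h(y)=\rho|y|.$$
\end{proposition}

\begin{proof}
Let $\delta=d_n/\eps_n$. If $\delta$ stays bounded below, a cutoff of $-x_1$ around $\cC_n$ gives $\kappa_n=O(\eps_n)$, and all the limits vanish. So we may assume that $\delta\to0$. Rescale by $\eps_n$. Then $w=x_1+z$ must increase by $1+\delta$ across a neck of width $\delta+2h(x_2)$. Outside a fixed neighborhood of the contact set the obstacles are uniformly separated, and the test functions below extend there with bounded energy.

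Let $h\in C^1$ and $I:=\int dy/(\delta+2h)$, which tends to infinity. The Cauchy--Schwarz inequality on horizontal segments shows that the energy of $w$ in the neck is at least $I-O(1)$. If $w$ is affine on these segments, its energy is at most $(1+\delta)^2\int(1+h'^2)/(\delta+2h)$. This is $(1+o(1))I$, because $h'$ vanishes at the zeros of $h$. Hence $\kappa_n\sim\eps_nI$.

If $h=\rho|y|$, the neck consists of two symmetric sectors of angle $\alpha=2\arctan\rho$, cut at a distance of order $\delta$ from their vertices. The same argument on circular arcs gives the energy $(1+o(1))\alpha^{-1}|\ln\delta|$ for each sector. Since $\eps_n\ln\eps_n\to0$, the result follows.
\end{proof}

The first formula of Remark \ref{values} follows by scaling, as $\int_0^\infty\frac{ds}{1+s^a}=\frac{\pi}{a\sin(\pi/a)}$ for $a>1$.

\section{Uniform estimates}\label{sec3}

In this section the law $K$ is fixed, and constants may depend on it. We speak of a \emph{domain} in the case \eqref{KOmega}, and of the \emph{sieve} in the case \eqref{Kkappa}. The singular set is $\Sigma:=\Omega^c$ for a domain, and $\Sigma:=\{(0,0),(1,0)\}$ for the sieve. We set $K[\omega]=0$ on $\Sigma$. For the sieve, $K[\omega]$ is defined on $\Gamma\setminus\Sigma$ by its limit from above, which exists by the next proof.

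\subsection{Velocity away from the singular set}

\begin{lemma}\label{regularity}
Let $u=K[\omega]$ and $0<\eta\le1$. If $\dist(x,\Sigma)\ge\eta$ and $|x-y|\le\eta/2$, then
\begin{gather}
|u(x)|\le C_\eta\|K_0[\omega]\|_{C^{1/2}(\R^2)},\label{sup}\\
|u_2(x)-u_2(y)|\le C_\eta\|\omega\|\,\mu(|x-y|),\label{LL2}\\
|u_1(x)-u_1(y)|\le C_\eta\|\omega\|\big(\mu(|x-y|)+\one_{[x,y]\cap\Gamma\ne\emptyset}\big).\label{LL1}
\end{gather}
The last term is absent for a domain.
\end{lemma}

\begin{proof}
The field $u-K_0[\omega]$ is harmonic in $\Omega$ (resp.\ outside $\Gamma$) and is controlled by \eqref{bounds}. So only the sieve needs an argument, near a compact subset of $\Gamma\setminus\Sigma$.

Let $\phi=\psi-\psi^0$ and $G=\pa_1\psi^0(\cdot,0)$, and extend $g$ by zero to $\R$. Comparing $\psi$ with $\psi^0$ gives $\|\na\phi\|_{L^2}^2+\kappa\|g\|_{L^2}^2\le\kappa\|G\|^2_{L^2(0,1)}$. We solve \eqref{EL} by Fourier transform in $x_1$. Up to an additive constant in $\phi$,
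$$\hat\phi(\xi,x_2)=\tfrac{i\kappa}2\,{\rm sgn}(\xi)\,\hat g(\xi)\,e^{-|\xi||x_2|}.$$
Hence $\|g\|_{H^{1/2}(\R)}\le C\|G\|_{L^\infty}$. With $\Lambda=(-\pa_1^2)^{1/2}$, the field $\na^\perp\phi$ is the Poisson extension of $\frac\kappa2(\pm g',-\Lambda g)$ to $\{\pm x_2>0\}$. In particular, $g$ solves an equation of Prandtl's lifting line type:
$$g+\tfrac\kappa2\Lambda g=G\quad\text{on }(0,1).$$
Up to sign, $g'$ is the Hilbert transform of $\Lambda g$, and this transform preserves local $L^2$ and local H\"older regularity. So the equation gives first $g\in H^1_\loc(0,1)\subset C^{1/2}_\loc(0,1)$, and then $\Lambda g,\,g'\in C^{1/2}_\loc(0,1)$, with bounds in terms of $\|G\|_{C^{1/2}}$. This proves \eqref{sup}, and the continuity of $u_2$ across $\Gamma\setminus\Sigma$.

Let $\omega^+$ be the odd extension in $x_2$ of $\omega|_{\{x_2>0\}}$, and write $K_0[\omega^+]=\na^\perp\psi^+$, with $\psi^+=0$ on the axis. The function $\psi-\psi^+$ is harmonic in the upper half plane. Its trace on $(0,1)$ is a primitive of $g$, hence is locally $C^{2,1/2}$. By Schauder's estimates, $\psi-\psi^+$ is $C^2$ up to $\Gamma\setminus\Sigma$, with local bounds $C\|\omega\|$. So $u$ has the modulus $C_\eta\|\omega\|\mu$ on the upper side, and likewise on the lower side. This gives \eqref{LL2} and \eqref{LL1}.
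\end{proof}

\subsection{Flux near the singular set}

\begin{lemma}\label{cutoff}
Let $M,\epsilon>0$. There is a smooth $\Phi:\R^2\to[0,1]$, equal to $1$ within a positive distance of $\Sigma$, such that
$$\int_O\Phi+\int_O|K[\omega]\cdot\na\Phi|\le\epsilon\qquad\text{whenever }\|\omega\|\le M.$$
\end{lemma}

\begin{proof}
For the sieve, $\Sigma$ has zero capacity. We take $\Phi\in\mathcal D(D)$ small in $H^1$ and use \eqref{bounds}.

For a domain, we treat each component of $\Omega^c$ separately. Let $\mathcal T$ map its complement conformally onto the exterior of the unit disk (including $\infty$ for the unbounded component). Write $\mathcal T=e^{s+i\vartheta}$, and fix $s_0$ such that $\{0<s\le3s_0\}\subset\Omega\cap D$. Let $c$ be the boundary constant of $\psi$ on this component, and let $\zeta(s)$ be a cutoff equal to $1$ for $s\le s_0$ and to $0$ for $s\ge2s_0$. By conformal invariance, $\Psi:=\zeta(s)(\psi-c)$ belongs to $H^1_0$ of the half cylinder $\{s>0\}$. Its Laplacian $F$ in the variables $(s,\vartheta)$ satisfies
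$$\|F\|_{L^1}\le\|\omega\|_{L^1}+C\|\na\psi\|_{L^2(D)}\le CM,$$
by Poincar\'e's inequality and \eqref{bounds}. The one-obstacle Green function used in \cite{GL2} reads
$$\mathcal G=\frac1{4\pi}\ln\frac{\cosh(s-s')-\cos(\vartheta-\vartheta')}{\cosh(s+s')-\cos(\vartheta-\vartheta')}.$$
We have $\Psi=\int\mathcal GF\,ds'd\vartheta'$. To see this, test $\Delta\Psi=F$ against Green potentials of test functions, which are bounded, smooth, and zero at $s=0$. As $\mathcal G$ is monotone in $\cos(\vartheta-\vartheta')$,
$$\int_0^{2\pi}|\pa_\vartheta\mathcal G|\,d\vartheta=\frac1\pi\ln\frac{\tanh((s+s')/2)}{\tanh(|s-s'|/2)}\le\frac1\pi\ln\frac{s+s'}{|s-s'|}.$$
The integral of the last function against $ds/s$ on $(0,\infty)$ is finite and independent of $s'$. Therefore
$$\int_{\{0<s<s_0\}}\frac{|K[\omega]\cdot\na s|}{s}\,dx=\int_0^{s_0}\!\!\int_0^{2\pi}|\pa_\vartheta\Psi|\,d\vartheta\,\frac{ds}s\le CM.$$
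For $\sigma<s_0$, choose a smooth $\Theta$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ for $s\ge\sigma$, such that $s|\Theta'(s)|\le\sigma$. Since $s(x)\to0$ as $x$ approaches the component, $\Theta(s)$ extends smoothly by $1$ to it. For small $\sigma$, the sum of these functions over all components is the required $\Phi$.
\end{proof}

Multiplying test functions by $1-\Phi$ and letting $\epsilon\to0$, we deduce the following. If $u=K[\omega]$ with $\|\omega(t)\|$ bounded, then
\begin{equation}\label{extension}
\text{any bounded solution of $\pa_tf+\dv(fu)=0$ in $O$, extended by zero, is a solution in $\R^2$.}
\end{equation}

\subsection{Trajectories}

Fix $T,M,R_0>0$ with $\overline D\subset B(0,R_0)$. By Lemma \ref{basic}, there is $V$, depending only on $M$ and $D$, such that $\|K[\omega]\|_{L^2(D)}+\|K[\omega]\|_{L^\infty(D^c)}\le V$ whenever $\|\omega\|\le M$. Let $\cA$ be the set of all $\omega$ such that, for $s,t\in[0,T]$ and $\theta\in\mathcal D(\R^2)$,
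$$\|\omega(t)\|\le M,\quad\supp\omega(t)\subset\overline B(0,R_0+VT),\quad\Big|\int(\omega(t)-\omega(s))\theta\Big|\le MV|t-s|\,\|\na\theta\|_{L^\infty}.$$
This set is convex. By Ascoli's theorem it is compact for the norm $\sup_t\|K_0[\omega(t)]\|_{C^{1/2}(\R^2)}$, and convergence in $\cA$ is equivalent to weak convergence at each time. By \eqref{bounds} and \eqref{sup}, $K[\omega(t)]$ depends continuously on $(\omega,t)\in\cA\times[0,T]$, both in $L^2_\loc(\R^2)$ and uniformly on each set $\{\dist(\cdot,\Sigma)\ge\eta\}$.

A weak solution with $\|\omega(t)\|\le M$ and $\omega^0=0$ outside $B(0,R_0)$ belongs to $\cA$, after modification on a null set of times. Indeed, the time regularity follows from \eqref{extension}. Outside $\overline D$, the velocity is locally $H^1$ and bounded by $V$. So $|\omega|$ solves the transport equation there \cite{DL}, which gives the bound on the support.

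\medskip
Let $\omega\in\cA$ and $u=K[\omega]$. We introduce
$$d_\omega(t,x):=\begin{cases}\min\big(1,\dist(x,\Sigma)\big)&\text{for a domain,}\\ \min\big(1,\dist(x,\Sigma),\ \dist(x,\Gamma)+|u_2(t,x)|\big)&\text{for the sieve.}\end{cases}$$
This function is continuous in $(\omega,t,x)$. A \emph{trajectory} is an absolutely continuous curve on $[0,T]$ with $\dot X=u(t,X)$ a.e. It is \emph{$\eta$-regular} if $d_\omega(t,X(t))\ge\eta$ for all $t$, and \emph{regular} if this holds for some $\eta>0$.

\begin{lemma}\label{stability}
Let $X$ be an $\eta$-regular trajectory, $Y$ an absolutely continuous curve, and $\delta(t):=\sup_{s\le t}|X(s)-Y(s)|$. As long as $\delta(t)\le\eta/4$,
\begin{equation}\label{stab}
\delta(t)\le C\Big(\delta(0)+\int_0^t\mu(\delta(s))\,ds+\int_0^t|\dot Y(s)-u(s,Y(s))|\,ds\Big),\qquad C=C(\eta,M,T).
\end{equation}
\end{lemma}

\begin{proof}
For a domain this follows directly from Lemma \ref{regularity}. For the sieve, \eqref{LL2} shows that $r:=\sup_{s\le t}|X_2-Y_2|$ is bounded by the right-hand side of \eqref{stab}. By \eqref{LL1}, it remains to prove that the set of times $s\le t$ at which $[X(s),Y(s)]$ meets $\Gamma$ has measure at most $Cr$.

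These times belong to the relatively open set $J:=\{s\in[0,T]:\dist(X(s),\Gamma)<\eta/2\}$, and they satisfy $|X_2(s)|\le r\le\eta/4$. On $J$ we have $\dist(X,\Gamma)=|X_2|$, because $X$ stays at distance $\eta$ from the tips. We also have $|u_2(s,X)|\ge\eta/2$ there. As $u_2$ is continuous, $X_2$ is monotone on each component of $J$, and that component contributes at most $4r/\eta$.

Consider a component which contributes and contains neither $0$ nor $T$. On it, $|X_2|$ goes from $\eta/2$ to at most $\eta/4$. By \eqref{sup}, its length is bounded below. So the number of contributing components is at most $C(\eta,M,T)$.
\end{proof}

By Osgood's lemma, a regular trajectory is the only trajectory issued from its initial point. Reversing time, we also see that two distinct regular trajectories never meet.

\begin{lemma}\label{most}
There is a function $\varpi$, with $\varpi(\eta)\to0$ as $\eta\to0$, such that the following holds for all $\omega\in\cA$. Let $\Pi$ be a finite measure on trajectories starting in $O$, whose marginal at each time is bounded by the Lebesgue measure. Then
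$$\Pi(\{X\text{ is not $\eta$-regular}\})\le\varpi(\eta).$$
\end{lemma}

\begin{proof}
Fix $\epsilon>0$, and take $\Phi$ from Lemma \ref{cutoff}, with $\Phi=1$ within distance $\rho$ of $\Sigma$. A trajectory which comes within distance $\rho$ of $\Sigma$ satisfies
$$1\le\Phi(X(0))+\int_0^T|u\cdot\na\Phi|(t,X(t))\,dt.$$
Integrating with respect to $\Pi$, we see that such trajectories have measure at most $(1+T)\epsilon$. This settles the case of a domain.

For the sieve, consider one of the remaining trajectories, and assume that it is not $\eta$-regular, with $\eta$ small compared with $\rho$. At some time $t_0$, we have $\dist(X,\Gamma)+|u_2|<\eta$. On $\{\dist(\cdot,\Sigma)\ge\rho\}$, the field $u$ is bounded and $u_2$ is uniformly continuous in $(t,x)$, uniformly over $\cA$. So, on a time interval of length $\sqrt\eta$ containing $t_0$, we have $|\dot X_2|\le\beta(\eta)$, where $\beta(\eta)\to0$ depends only on $\rho$ and $\cA$. During this interval, $X$ stays in the rectangle
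$$-1\le x_1\le2,\qquad|x_2|\le\eta+\sqrt\eta\,\beta(\eta).$$
By Fubini's theorem, these trajectories have measure at most $6T(\sqrt\eta+\beta(\eta))$. We let $\eta\to0$, and then $\epsilon\to0$.
\end{proof}

We shall use the superposition principle \cite[Theo.~8.2.1]{AGS}. It states that if $f\ge0$ is a narrowly continuous solution of $\pa_tf+\dv(fu)=0$ in $[0,T]\times\R^2$, with finite mass, $u$ Borel and $\iint f|u|^2<\infty$, then the $f(t)\,dx$ are the marginals of a measure on trajectories.

\begin{proposition}\label{flow}
Let $\omega\in\cA$ and $u=K[\omega]$. Almost every $x\in O$ is the initial point of a regular trajectory $X_\omega(\cdot,x)$, and $X_\omega(t,\cdot)$ preserves the Lebesgue measure of $O$. For every initial vorticity $f^0$, the equation $\pa_tf+\dv(fu)=0$ in $O$ has a unique bounded solution with bounded support, given by $f(t,X_\omega(t,x))=f^0(x)$. Finally, set
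$$\tau_\omega(x):=\min_{0\le t\le T}d_\omega(t,X_\omega(t,x)).$$
Then $|\{\tau_\omega<\eta\}|\le\varpi(\eta)$. If $\omega^j\to\omega$ in $\cA$, then for a.e.\ $x$ we have $X_{\omega^j}(\cdot,x)\to X_\omega(\cdot,x)$ uniformly and $\tau_{\omega^j}(x)\to\tau_\omega(x)$.
\end{proposition}

\begin{proof}
Let $R$ be large. Mollifying $u$ and passing to the limit, we find a solution $0\le\varrho\le1$ in $\R^2$ with initial value $\one_{B(0,R)}$. It equals $1$ on $B(0,R-VT)$ and $0$ outside $B(0,R+VT)$. By \eqref{extension}, $\varrho\one_O$ is a solution too. Apply the superposition principle to it. By Lemma \ref{most}, the resulting measure is carried by regular trajectories, each of which is determined by its initial point. This defines $X_\omega$ measurably, a.e.\ in $O\cap B(0,R)$, and $X_\omega(t,\cdot)$ sends $\one_{O\cap B(0,R)}dx$ to $\varrho(t)\one_Odx$. Letting $R\to\infty$, we obtain the preservation of measure and the bound on $|\{\tau_\omega<\eta\}|$.

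The image of $f^0dx$ under $X_\omega(t,\cdot)$ is a solution. Since $X_\omega(t,\cdot)$ is injective, it is given by the stated formula. Conversely, let $f$ be a bounded solution with bounded support. For large $R$, $f+\|f\|_{L^\infty}\varrho\one_O$ is a nonnegative solution in $\R^2$. It is a superposition of trajectories, which must be the $X_\omega(\cdot,x)$. So $f(t)\,dx$ is the image of $f^0dx$.

For the last claim, take $x$ such that all the trajectories involved are regular, and apply Lemma \ref{stability} to $X=X_\omega(\cdot,x)$ and $Y=X_{\omega^j}(\cdot,x)$. While $\delta\le\eta/4$, the last term of \eqref{stab} tends to zero with $j$, because $K[\omega^j]\to u$ uniformly away from $\Sigma$. Osgood's lemma gives the uniform convergence on $[0,T]$. The convergence of $\tau_{\omega^j}(x)$ follows from the continuity of $d$.
\end{proof}

Every weak solution belongs to $\cA$ for some $M$. By Proposition \ref{flow}, it is transported by its flow and its $L^q$ norms are constant in time. It therefore belongs to $\cA$ as soon as $M\ge\|\omega^0\|$.

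\section{Compactness}\label{sec4}

\subsection{Convergence of the flows}

We prove Theorem \ref{main}. Fix $T$. The constant $V$ does not depend on $n$, so all the $\omega_n$ belong to the same set $\cA$. Up to a subsequence, $\omega_n\to\omega$ in $\cA$. With $u=K_\kappa[\omega]$, we write
$$u_n-u=K_{\Omega_n}[\omega_n-\omega]+\big(K_{\Omega_n}[\omega]-K_\kappa[\omega]\big).$$
The first term tends to zero in $C([0,T];L^2_\loc)$ by \eqref{bounds}. The second one tends to zero in $L^q_\loc$, $q<2$, at each time, by Proposition \ref{static}. It is equicontinuous in time by \eqref{bounds}, so this convergence is uniform. The same decomposition gives \eqref{defect}.

By \eqref{extension}, $\omega_n$ satisfies \eqref{weak} for all $\varphi\in\mathcal D([0,T)\times\R^2)$. We can pass to the limit in the product $\omega_nu_n$, and $\omega^0\one_{\Omega_n}\to\omega^0$ a.e. So $\omega$ is a weak solution for $K_\kappa$. By Proposition \ref{flow}, for all $s,t\in[0,T]$,
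$$\|\omega_n(s)\|_{L^2}=\|\omega^0\one_{\Omega_n}\|_{L^2}\longrightarrow\|\omega^0\|_{L^2}=\|\omega(t)\|_{L^2}.$$
Hence $\omega\in C([0,T];L^2)$, and for $t_n\to t$ the weak convergence $\omega_n(t_n)\rightharpoonup\omega(t)$ is strong. This is convergence in $C([0,T];L^2)$. The other exponents follow from the uniform bounds on size and support. A diagonal extraction in $T$ ends the proof. \qed

\subsection{A uniqueness criterion}

\begin{proposition}\label{criterion}
Let $\omega$ be a weak solution on $[0,T]$. Assume that, for some $\eta>0$, we have $\tau_\omega\ge\eta$ a.e.\ on $\{\omega^0\ne0\}$. Then $\omega$ is the only weak solution on $[0,T]$ with initial vorticity $\omega^0$.
\end{proposition}

\begin{proof}
We may assume that $\omega^0\ne0$. Let $\tilde\omega$ be another solution. Denote by $u,\tilde u$ the two velocities and by $X,\tilde X$ the two flows. Let $P:=|\omega^0|dx/\|\omega^0\|_{L^1}$ and
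$$\delta(t,x):=\min\Big(\frac\eta4,\ \sup_{s\le t}|X(s,x)-\tilde X(s,x)|\Big),\qquad Q(t):=\|\delta(t,\cdot)\|_{L^2(P)}.$$
We use Lemma \ref{stability} up to the first time at which $\delta=\eta/4$. As its right-hand side is nondecreasing, we get for all $t$ and $P$-a.e.\ $x$
\begin{equation}\label{pointwise}
\delta(t,x)\le C\int_0^t\mu(\delta(s,x))\,ds+C\int_0^t|u-\tilde u|(s,\tilde X(s,x))\,ds.
\end{equation}
By concavity, $\mu(r)\le Q-r\ln Q$ if $Q>0$. Hence $\|\mu(\delta)\|_{L^2(P)}\le\mu(Q)$.

Loeper's inequality \cite{Loe} states that $\|K_0[f_1-f_2]\|_{L^2}\le\max_i\|f_i\|_{L^\infty}^{1/2}W_2(f_1,f_2)$ for bounded nonnegative densities of equal mass, where $W_2$ is the quadratic Wasserstein distance. We apply it to the images of $\omega^0_\pm$ under the two flows. With \eqref{bounds} and the preservation of measure, we find
$$\|(u-\tilde u)\circ\tilde X\|_{L^2(P)}\le C\|u-\tilde u\|_{L^2}\le C\|K_0[\omega-\tilde\omega]\|_{L^2}\le C\|X-\tilde X\|_{L^2(P)}\le CQ.$$
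In the last step, we used that both flows keep $\supp\omega^0$ in a fixed ball, so that $|X-\tilde X|\le C\delta$. Now \eqref{pointwise} gives $Q(t)\le C\int_0^t\mu(Q)$. By Osgood's lemma $Q=0$, and $\tilde\omega=\omega$.
\end{proof}

\subsection{Approximation of the initial data}

We prove (1) and (2) of Theorem \ref{generic}. Given $\omega^0$ and $T$, choose $M\ge\|\omega^0\|$ and $R_0$ such that $\omega^0=0$ outside $B(0,R_0)$. Fix $\eta$ such that $\varpi(2\eta)\le\epsilon$. For $\omega\in\cA$, we define $\chi_\omega$ and $\mathcal S(\omega)$ by
$$\chi_\omega:=\min\big(1,(\tau_\omega/\eta-1)_+\big),\qquad\mathcal S(\omega)\big(t,X_\omega(t,x)\big):=\chi_\omega(x)\,\omega^0(x).$$
Then $\|\mathcal S(\omega)(t)\|\le M$, and the support of $\mathcal S(\omega)(t)$ lies in $\overline B(0,R_0+VT)$. Moreover, $\mathcal S(\omega)$ solves the transport equation with velocity $K[\omega]$, and $\int|\mathcal S(\omega)|\,|K[\omega]|\le MV$ at each time. So $\mathcal S$ maps $\cA$ into itself. It is continuous, by the last claim of Proposition \ref{flow} and dominated convergence.

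By Schauder's theorem, $\mathcal S$ has a fixed point $\omega$. It is a weak solution with initial vorticity $\chi_\omega\omega^0$. On the set where this datum is nonzero we have $\tau_\omega>\eta$, so Proposition \ref{criterion} applies. Finally,
$$|\{\chi_\omega\ne1\}|=|\{\tau_\omega<2\eta\}|\le\varpi(2\eta)\le\epsilon.$$
This proves (2). Note that $\eta$ could be chosen before the fixed point, because $\varpi$ is uniform over $\cA$.

The same argument with $\chi_\omega\equiv1$ gives a weak solution with datum $\omega^0$ on $[0,T]$. Restarting at times $T,2T,\dots$, we get a global one. (For domains, existence is due to \cite{GL1,GL2}.) Together with Proposition \ref{flow}, this proves (1).

\subsection{Generic uniqueness}

Fix $T$. All the weak solutions on $[0,T]$ with data in $\mathcal X$ belong to one compact set $\cA$. Let $N_T(\omega^0)$ be the diameter in $\cA$ of the set of solutions with datum $\omega^0$. If the data converge in $\mathcal X$ and corresponding solutions converge in $\cA$, then the velocities converge in $C([0,T];L^2_\loc)$, so the limit is a solution for the limit datum. By compactness, $N_T$ is upper semicontinuous.

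Hence the sets $\{N_T<1/j\}$ are open in $\mathcal X$. They are dense by (2), since $\chi\omega^0\in\mathcal X$ and $\|\chi\omega^0-\omega^0\|_{L^1}\le M_0\epsilon$. By Baire's theorem, their intersection over all positive integers $T$ and $j$ is a dense $G_\delta$ set. Each of its elements generates exactly one global weak solution. This proves (3), and completes the proof of Theorem \ref{generic}. \qed

\end{document}
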